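\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Play}{\textsc{Play}}
\newcommand{\Run}{\textsc{Run}}

\title{The exact cost of taking turns in online Kolmogorov complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\ge2$ machines speak in turn, $b$ bits per turn. Their online complexities may add up to much more than the Kolmogorov complexity of the dialogue (Bauwens), and the turns of each machine may be random while the dialogue is not (Muchnik). We determine the exact extent of both effects for long turns.
If the turns of machine $i$ can be compressed online by only $\delta_i$ bits per round, then the dialogue can be compressed by at most $\sum_i G(\delta_i)$ bits per round, where $G$ is the inverse of $g\mapsto g-\log(e\,g\ln 2)$ on $[\log e,\infty)$. This holds for all $b$, and for every choice of the $\delta_i$ it is attained as $b\to\infty$. In particular, Muchnik's paradox hides at most $\log e$ bits per turn, and this constant is optimal. The largest failure of additivity is $\log(b\ln2)+o(1)$ bits per turn.
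For two machines and single bits, we show that the least effective dimension at which the paradox occurs is between $0.610$ and $0.733$.
\end{abstract}

\section{Introduction}

Several witnesses give evidence in turn. Each is watched by an examiner, who hears everything that is said and tries to predict the next answer of this one witness. Suppose that no examiner does better than chance. Is the transcript as a whole unpredictable? If not, how much regularity can it hide, and can it hide more when the answers are longer?

\medskip
In Shannon's theory nothing is hidden. By the chain rule, the entropy of the transcript is the sum of the uncertainties of the examiners. For individual strings the natural counterpart of these uncertainties is the online Kolmogorov complexity of Chernov, Shen, Vereshchagin and Vovk~\cite{CSVV}, and here the chain rule fails. Bauwens~\cite{B14} showed that the online complexities of the odd and the even bits of an $n$-bit string can together exceed its complexity by about $0.292\,n$, but not by more than about $0.491\,n$. He asked how large the excess can be. His motivation was causality: the excess depends on the order in which two simultaneous measurements are listed, so it may suggest which of them is a reply to the other. The effect comes from non-computability, and it disappears for space-bounded complexity~\cite{BM}.

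Muchnik's paradox~\cite{Mu} is the analogue for randomness. There is a non-random sequence on which no lower semicomputable strategy wins if it bets only on odd or only on even bits. Barmpalias and Liu extended this to other restrictions on betting~\cite{BLirr}, and asked how small the effective dimension of such a sequence can be~\cite{BL}. They proved that the answer is between $1/2$ and $\log\sqrt3\approx0.792$. (The upper bound of~\cite{B14} raises $1/2$ to about $0.509$.)

\medskip
Both questions concern one object: the set of possible combinations of the online complexities and the total complexity. In the motivating examples a turn is a sentence or a measurement, so we let it consist of $b$ bits. Our main result, Theorem~\ref{th:law}, is an inequality in closed form that holds for every $b$ and every number of machines, and that is tight at each of its points as $b$ grows. It determines all linear inequalities between these complexities that hold for every turn length.

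We then answer the two questions for long turns. The largest excess is $\log(b\ln 2)+o(1)$ bits per turn (Theorem~\ref{th:gap}). If no examiner can win, the transcript hides at most $\log e\approx1.44$ bits per turn, however long the turns are, and this amount can be approached (Theorem~\ref{th:muchnik}). Neither answer depends on the number of machines. Previously, an argument of Bauwens~\cite{B09}, based on G\'acs' theorem on the complexity of complexity~\cite{Gacs,BS}, gave an excess of order $\log b$ per round for turns of average length $O(b)$, with an unspecified constant.

Our method also narrows the interval of Barmpalias and Liu from both sides (Theorem~\ref{th:bits}). For $b=1$ we do not determine the exact constants, and we do not improve the numbers $0.292$ and $0.491$.

\medskip
The upper bounds come from a factorization of lower semicomputable semimeasures in which the loss is described by a calibrator, in the sense of~\cite{SSVV}. For the lower bounds we do not design a strategy that reacts to an opponent. Instead we design a random list of strings in which, at the moment an entry appears, it is equally likely to matter for each of the machines.

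Section~\ref{sec:defs} states the results. Section~\ref{sec:semi} reduces the first three theorems to two propositions. One is proved in Section~\ref{sec:lower} and the other in Appendix~\ref{sec:upper}. Appendix~\ref{sec:bits} treats single bits.

\section{Definitions and results}\label{sec:defs}

Logarithms are binary, $C$ is plain Kolmogorov complexity, and $\Lambda$ is the empty string; see~\cite{SUV} for background. Fix $k\ge2$ and $b\ge1$, and let $\Sigma=\{0,1\}^b$ and $q=2^b$. A \emph{dialogue} is a string $x=x_1\dots x_n\in\Sigma^n$. Turn $j$ \emph{belongs} to machine $i\in\{1,\dots,k\}$ if $j\equiv i \pmod k$, and a \emph{round} consists of $k$ turns. We write $x_{<j}=x_1\dots x_{j-1}$. For an optimal machine $U$, the \emph{online complexity} of machine $i$ is
\[
 C_i(x)=\min\{|p| : U(p,x_{<j})=x_j \text{ for all turns $j\le n$ that belong to } i\}.
\]
For $b=1$ and $k=2$ these are the odd and even complexities of~\cite{B14}. For a dialogue of $m$ rounds, so that $n=km$, define the \emph{deficiencies}
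\[
 d(x)=bn-C(x),\qquad d_i(x)=bm-C_i(x).
\]
They are at least $-O(\log m)$. Error terms in $m$ and $n$ may depend on $b$ and $k$. Running the $k$ online programs together shows that $C\le\sum_iC_i+O(\log n)$, that is, $d\ge\sum_i d_i-O(\log m)$. The question is how much larger $d$ can be. For $\delta\ge0$ let
\[
 G(\delta)=\inf_{0<\alpha<1}\frac{\delta-\log(1-\alpha)}{\alpha}.
\]
Differentiation shows that $G(\delta)$ is the unique $g\ge\log e$ with $\delta=g-\log(e\,g\ln2)$. The function $G$ is continuous, concave and strictly increasing, and $G(0)=\log e$. For $\delta<0$ we put $G(\delta)=G(0)$.

\begin{theorem}\label{th:law}
\textup{(a)} For every $b$, all dialogues $x$ of $m$ rounds satisfy
\[
 \frac{d(x)}m\;\le\;\sum_{i=1}^k G\Big(\frac{d_i(x)}m\Big)+o(1)\qquad(m\to\infty).
\]
\textup{(b)} Let $\delta_1,\dots,\delta_k\ge0$ and $\eps>0$. For every sufficiently large $b$ there is a sequence $\omega\in\Sigma^\infty$ such that for all large $m$, its prefix $x$ of $m$ rounds satisfies
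\[
 \Big|\frac{d_i(x)}m-\delta_i\Big|\le\eps\quad\text{for all } i,
 \qquad
 \Big|\frac{d(x)}m-\sum_{i=1}^kG(\delta_i)\Big|\le\eps .
\]
\end{theorem}

Consider all limit points of $(d_1,\dots,d_k,d)/m$ as $m\to\infty$, and take the union over all $b$. By the theorem, the closed convex hull of this set is exactly
\[
 \Big\{(\delta_1,\dots,\delta_k,\delta):\ \delta_i\ge0,\ \ \sum_i\delta_i\le\delta\le\sum_iG(\delta_i)\Big\}.
\]
Indeed, this region is convex, part (b) gives its upper boundary, and incompressible strings padded with zeros give its lower boundary.

\medskip
The largest failure of additivity per turn is
\[
 \gamma(b,k)=\limsup_{n\to\infty}\ \frac1n\max_{x\in\Sigma^n}\Big(\sum_{i=1}^kC_i(x)-C(x)\Big).
\]
The question of~\cite{B14} concerns $\gamma(1,2)$. The direct bound from that paper generalizes to $\gamma(b,2)\le b/2$. For long turns the true value is exponentially smaller.

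\begin{theorem}\label{th:gap}
$\gamma(b,k)=\log(b\ln2)+O\big(\frac{\log b}{b}\big)$, with an absolute constant in the error term.
\end{theorem}

This also limits the test for causality proposed in~\cite{B14}. For two streams of $b$-bit measurements, the values of $C_1+C_2$ for the two ways to interleave them differ asymptotically by at most $\log(b\ln2)+o(1)$ bits per measurement.

\medskip
An \emph{$i$-supermartingale} is a function $F\colon\Sigma^*\to[0,\infty)$ such that $q^{-1}\sum_aF(xa)\le F(x)$ if turn $|x|+1$ belongs to $i$, and $F(xa)=F(x)$ for all $a$ otherwise. A sequence is \emph{online random} if for each $i$, every lower semicomputable $i$-supermartingale is bounded on its prefixes. The effective Hausdorff and packing dimensions of $\omega$ are the $\liminf$ and the $\limsup$ of $C(\omega_{1\dots n})/(bn)$.

\begin{theorem}\label{th:muchnik}
Every online random $\omega$ satisfies $C(\omega_{1\dots n})\ge(b-\log e)\,n-o(n)$. For every $\eps>0$ and all large $b$, some online random $\omega$ satisfies $C(\omega_{1\dots n})\le(b-\log e+\eps)\,n$ for all large $n$.
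\end{theorem}

Thus the least Hausdorff dimension and the least packing dimension of an online random sequence are both $1-(\log e+o(1))/b$.

\begin{theorem}\label{th:bits}
Let $b=1$ and $k=2$. Every online random sequence has effective Hausdorff dimension at least $(1+\log e)/4>0.610$. Some online random sequence has effective packing dimension less than $0.733$.
\end{theorem}

\section{Online semimeasures}\label{sec:semi}

A \emph{semimeasure} is a function $P\colon\Sigma^*\to[0,1]$ with $\sum_aP(xa)\le P(x)$ for all $x$. An \emph{$i$-semimeasure} is a function $Q\colon\Sigma^*\to[0,1]$ that satisfies this inequality if turn $|x|+1$ belongs to $i$, and satisfies $Q(xa)=Q(x)$ otherwise. Multiplying $Q(x)$ by $q$ for each turn of $i$ in $x$ gives an $i$-supermartingale.

We use the coding theorem~\cite{SUV} and its online version~\cite{CSVV}, in which we view a turn as $b$ consecutive predicted bits. They state that there are a lower semicomputable semimeasure $M$ and lower semicomputable $i$-semimeasures $M_i$, each maximal in its class up to a constant factor, and that for $x\in\Sigma^n$
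\begin{equation}\label{eq:coding}
 -\log M(x)=C(x)+O(\log n),\qquad -\log M_i(x)=C_i(x)+O(\log n).
\end{equation}

A \emph{predictor} is a function $S(a|x)\ge0$ with $\sum_{a\in\Sigma}S(a|x)\le1$ for all $x$. A \emph{calibrator} is a positive non-increasing function $w$ on $[0,1]$ with $\int_0^1w\le1$. The first proposition would give an exact factorization if we could take $w(u)=1/u$. It says that any calibrator can be used instead.

\begin{proposition}\label{prop:upper}
Let $w_1,w_2,\dots$ be a computable sequence of calibrators. For every lower semicomputable semimeasure $P$ there is a lower semicomputable predictor $S$ such that for all $n$ and all $x\in\Sigma^n$
\[
 P(x)\prod_{j=1}^nw_j\big(S(x_j|x_{<j})\big)\le1 .
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
Let $0=\rho_0<\rho_1<\dots<\rho_L=1$ and $\sigma(s)=\rho_s-\rho_{s-1}$. Let $p_1,\dots,p_k$ be positive probability distributions on $\{1,\dots,L\}$ such that all numbers $q\,p_i(r)\rho_s$ are integers. Put
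\[
 K_i=\sum_sp_i(s)\log\frac{p_i(s)}{\sigma(s)},\qquad D_i=\sum_sp_i(s)\log\frac1{\rho_s}.
\]
For every $\eps>0$ there is a sequence $\omega$ such that for all large $m$, its prefix $x$ of $m$ rounds satisfies
\[
 d_i(x)\le(K_i+\eps)\,m\quad\text{for all }i,\qquad d(x)\ge\Big(\sum_iD_i-\eps\Big)m .
\]
If $p_i=\sigma$ for all $i$, then $\omega$ can be chosen online random.
\end{proposition}

\begin{proof}[Proof that the propositions imply Theorem~\ref{th:law}]
(a) Fix rationals $\alpha_1,\dots,\alpha_k\in(0,1)$. For the turns of machine $i$ use the calibrator
\[
 w(u)=q\Big(\frac{1-\alpha_i}{1-\alpha_i+\alpha_i q u}\Big)^{1/\alpha_i},
\]
whose integral over $[0,\infty)$ equals $1$. Apply Proposition~\ref{prop:upper} to $M$. Let $Q_i(x)$ be the product of the numbers $(1-\alpha_i)/q+\alpha_iS(x_j|x_{<j})$ over the turns $j$ of machine $i$. This is a lower semicomputable $i$-semimeasure. Taking logarithms in the proposition gives
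\[
 bn+\log M(x)\le\sum_i\frac{bm+\log Q_i(x)-m\log(1-\alpha_i)}{\alpha_i}.
\]
By maximality of $M_i$ and~\eqref{eq:coding},
\[
 \frac{d(x)}m\le\sum_i\frac{d_i(x)/m-\log(1-\alpha_i)}{\alpha_i}+o(1).
\]
We have $d_i(x)/m\le b$. By compactness, finitely many rationals $\alpha$ suffice to approximate the infimum in the definition of $G$ on $[0,b]$ with any given precision. This proves (a).

(b) Let $g_i=G(\delta_i)\ln2\ge1$, and let $V_i\in(0,1]$ be a random variable such that $\ln(1/V_i)$ is exponential with mean $g_i$. Then $\E\log(1/V_i)=G(\delta_i)$. The density of $V_i$ is $u^{1/g_i-1}/g_i$, so its Kullback--Leibler divergence from the uniform distribution is $(g_i-1-\ln g_i)\log e=\delta_i$.

Let $L$ be a power of two, let $\rho_s=s/L$, and let $p_i$ be the distribution of $\lceil LV_i\rceil$. Then $K_i\le\delta_i$, since rounding does not increase divergence. Also $D_i\to G(\delta_i)$ as $L\to\infty$, by monotone convergence. Fix a large $L$ and move each $p_i$ slightly so that its values are dyadic. The integrality condition now holds for all large $b$. Hence for every $\eta>0$ and all large $b$, Proposition~\ref{prop:lower} gives a sequence whose long prefixes satisfy
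\[
 d_i/m\le\delta_i+\eta,\qquad d/m\ge\sum_iG(\delta_i)-\eta .
\]
The opposite bounds follow from (a). Let $\Delta=\sum_i\big(G(\delta_i+\eta)-G(\delta_i)\big)$. Then $d/m\le\sum_iG(\delta_i)+\Delta+o(1)$, and $G(d_i/m)\ge G(\delta_i)-\eta-\Delta-o(1)$ for each $i$. Since $G$ is continuous and strictly increasing on $[0,\infty)$, and $d_i/m\ge-o(1)$, a sufficiently small $\eta$ gives (b).
\end{proof}

\begin{proof}[Proof that the propositions imply Theorem~\ref{th:gap}]
For the upper bound, apply Proposition~\ref{prop:upper} to $M$ with the calibrator $w(u)=1/\big((u+\frac1{bq})\ln(1+bq)\big)$ at every turn. The function $S'=(S+\frac1{bq})/(1+\frac1b)$ is a lower semicomputable predictor, and
\begin{equation}\label{eq:regret}
 M(x)\le\Big(\big(1+\tfrac1b\big)\ln(1+bq)\Big)^{n}\ \prod_{j=1}^nS'(x_j|x_{<j}).
\end{equation}
Grouping the factors by machines, we write the product as a product of $k$ lower semicomputable online semimeasures. Hence $\gamma(b,k)\le\log\big((1+\frac1b)\ln(1+bq)\big)$, which has the required form.

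For the lower bound we may assume that $b$ is large. Let $L$ be the power of two with $b^2\le L<2b^2$, and let $\eta=1-(L^2/q)^{1/L}$. Then $L\eta=b\ln2-O(\log b)$. Put $N_L=q/L$ and $N_{s-1}=\lfloor(1-\eta)N_s\rfloor$ for $s=L,\dots,2$. We have
\[
 N_1\ge(1-\eta)^Lq/L-1/\eta=L-1/\eta\ge1 .
\]
Let $\rho_s=N_s/N_L$ and let every $p_i$ be uniform. Then $q\,p_i(r)\rho_s=N_s$ is an integer, and $\sigma(s)/\rho_s\ge\eta$ for all $s$. Therefore
\[
 D_i-K_i=\frac1L\sum_s\log\frac{L\sigma(s)}{\rho_s}\ge\log(L\eta).
\]
Since $\sum_iC_i-C=d-\sum_id_i$, Proposition~\ref{prop:lower} gives $\gamma(b,k)\ge\log(L\eta)$.
\end{proof}

\begin{proof}[Proof that the propositions imply Theorem~\ref{th:muchnik}]
On an online random sequence $d_i\le O(\log m)$ by~\eqref{eq:coding}. So the first claim follows from Theorem~\ref{th:law}(a) and $G(0)=\log e$. For the second, let $L$ be a power of two, $\rho_s=s/L$ and $p_i=\sigma$. Proposition~\ref{prop:lower} applies once $q\ge L^2$, and $D_i=\log L-\frac1L\log L!$ tends to $\log e$.
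\end{proof}

Theorem~\ref{th:gap} has a consequence for Solomonoff prediction. Inequality~\eqref{eq:regret} gives a lower semicomputable predictor whose logarithmic loss exceeds that of $M$ by at most $\log\ln q+o(1)$ per symbol, on every string. No lower semicomputable predictor has a smaller worst-case rate, up to the $o(1)$ term, because every such predictor yields online semimeasures as in the proof.

\section{Proofs of lower bounds}\label{sec:lower}

As in~\cite{B14}, we think of a game. Alice names strings, and Bob must answer each of them by raising the online semimeasures on it. Alice wants to exhaust Bob's resources with few strings.

Her plan is a tournament among the candidates for a turn. At each stage she plays recursively below every surviving candidate, and then eliminates some of them. The next turn records the current stage. The owner of the present turn must pay for all candidates, each at the stage of its elimination. The owner of the next turn must pay for all stages of a candidate that survives to the end. Bob cannot tell which of the two payments an answer will count towards, because he does not know who will survive. So the information about the stage is paid for twice, although it occurs only once in the dialogue.

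With two candidates and two stages, this is the game by which Bauwens obtained the constant $0.292$. Eliminating candidates at random is familiar from the lower bound for online matching in~\cite{KVV}. To lose nothing, we must run tournaments at all turns at once. We first isolate the property of such a construction that defeats Bob.

\subsection{Fair lists}

Let $\ell$ be a multiple of $k$. A \emph{random list} is a finite probability space in which each outcome carries a finite sequence $x^1,x^2,\ldots\in\Sigma^\ell$, possibly with repetitions, and weights $\mu_i(t)\ge0$ for each machine $i$ and each entry $t$. The weights may depend on the whole outcome. A \emph{history} is a non-empty finite sequence of strings. For a history $h$ of $t$ strings let
\[
 \Pi_i(h)=\E\big[\mu_i(t)\cdot\mathbf 1\{\text{the list starts with }h\}\big].
\]
The list is \emph{fair} if $\Pi_1=\dots=\Pi_k$. Its \emph{mass} is then $\sum_h\Pi_i(h)$, and its \emph{size} is the largest possible number of entries. It has \emph{bounds} $\theta_1,\dots,\theta_k$ if in every outcome
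\[
 \sum_t\mu_i(t)\,Q(x^t)\le\theta_i\,Q(\Lambda)\qquad\text{for all $i$ and all $i$-semimeasures }Q .
\]

\begin{lemma}\label{lem:fair}
Let $c,h_1,\dots,h_k$ be rationals and let $\ell_0$ be a multiple of $k$ such that all $h_i\ell_0$ are integers. Suppose that for each large multiple $\ell$ of $\ell_0$ we can compute a fair list in $\Sigma^\ell$ with rational probabilities and weights, size at most $2^{c\ell}$, bounds $2^{-h_i\ell}$, and mass at least $1-O(1/\ell)$. Then some sequence $\omega$ satisfies
\[
 C(\omega_{1\dots n})\le cn+o(n),\qquad C_i(\omega_{1\dots n})\ge h_in-o(n)\quad\text{for all } i.
\]
If $h_i=b/k$ for all $i$, this sequence is online random.
\end{lemma}

\begin{proof}
\emph{One block.} Fix a fair list with bounds $\theta_i$ and with mass greater than a rational $\lambda>0$. Given lower semicomputable functions $Q_1,\dots,Q_k\ge0$, we enumerate no more strings than the size of the list. We ensure that if each $Q_i$ is an $i$-semimeasure and $\sum_iQ_i(\Lambda)\le1$, then one enumerated string $x$ satisfies
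\begin{equation}\label{eq:block}
 \sum_iQ_i(x)/\theta_i\le1/\lambda .
\end{equation}

We use the method of conditional expectations~\cite{ES}. We maintain a sequence $h$ of strings, initially empty, and numbers $f_i(t)$, initially all equal to $1/(k\lambda)$. Let
\[
 \Psi=\E\Big[\sum_{i,t}\mu_i(t)f_i(t)\ \Big|\ \text{the list starts with }h\Big].
\]
Initially $\Psi$ is the mass divided by $\lambda$, so $\Psi>1$. After $h$ the list either ends or continues with some string. Among the alternatives of positive probability, choose one under which the conditional expectation is at least $\Psi$. If it is the end of the list, stop. If it is a string $x$, in position $t$, then enumerate $x$ and append it to $h$. Wait for non-negative rational lower bounds on the numbers $Q_i(x)/\theta_i$ whose sum exceeds $1/\lambda$. Replace the $f_i(t)$ by these lower bounds and repeat.

By fairness, the conditional expectation of $\mu_i(t)$ does not depend on $i$. So the replacement does not decrease $\Psi$, and $\Psi>1$ throughout. If we reached the end of the list, we would have $f_i(t)\le Q_i(x^t)/\theta_i$ for all its entries. The conditional expectation would then be at most $\sum_iQ_i(\Lambda)\le1$, a contradiction. So we wait forever at some $x$, and this $x$ satisfies~\eqref{eq:block}.

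\emph{Concatenation.} Use blocks of lengths $\ell_s=\ell_0(s+s_0)^2$ for $s\ge1$, where $s_0$ is large. Choose computable rationals $\lambda_s=1-O(1/\ell_s)$ in $(0,1)$ below the corresponding masses. Let $n_s=\ell_1+\dots+\ell_s$ and $B_s=k/(\lambda_1\cdots\lambda_s)$. The numbers $B_s$ are bounded. Call a string $z$ of length $n_s$ \emph{good} if
\[
 \sum_i2^{h_in_s}M_i(z)\le B_s .
\]
The empty string is good. We enumerate strings by levels, starting with $\Lambda$ at level $0$. For each $z$ of level $s$, we run the procedure above for block $s+1$ with $Q_i(y)=2^{h_in_s}M_i(zy)/B_s$. For each string $x$ it produces, we put $zx$ in level $s+1$. By~\eqref{eq:block}, every good string of level $s$ has a good extension in level $s+1$. This yields a sequence $\omega$ whose prefixes of lengths $n_s$ are all good and enumerated.

Level $s$ has at most $2^{cn_s}$ strings, so $C(\omega_{1\dots n_s})\le cn_s+O(\log n_s)$. Goodness and~\eqref{eq:coding} give $C_i(\omega_{1\dots n_s})\ge h_in_s-O(\log n_s)$. Other lengths are covered because $\ell_{s+1}=o(n_s)$.

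Finally let all $h_i=b/k$. By maximality of $M_i$, every lower semicomputable $i$-supermartingale is bounded on the prefixes $\omega_{1\dots n_s}$. Suppose that one of them, $F$, is unbounded on $\omega$. We may assume $F(\Lambda)\le1$, and we apply the usual savings argument. Let $F_r(x)=2^r$ if $F$ exceeds $2^r$ on some prefix of $x$, and $F_r(x)=F(x)$ otherwise. Then $\sum_{r\ge1}2^{-r}F_r$ is a lower semicomputable $i$-supermartingale that tends to infinity along $\omega$. This is a contradiction.
\end{proof}

\subsection{The tournament}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $p^j=p_i$ if turn $j$ belongs to $i$, and let $p^0=p_k$. For each $j\in\{1,\dots,\ell\}$ partition $\Sigma$ into groups $\Sigma_{j,1},\dots,\Sigma_{j,L}$ with $|\Sigma_{j,r}|=q\,p^{j-1}(r)$. Independently for each $v\in\Sigma^{j-1}$ and each $r$, choose a uniformly random chain
\[
 \emptyset=A_0(v,r)\subset A_1(v,r)\subset\dots\subset A_L(v,r)=\Sigma_{j,r}
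 \qquad\text{with}\quad |A_s(v,r)|=\rho_s|\Sigma_{j,r}| .
\]
The sizes are integers by assumption. The list is produced by calling $\Play(\Lambda,1),\dots,\Play(\Lambda,L)$, where $\Play(v,r)$ is the following procedure.
\begin{quote}
If $|v|=\ell$, append $v$ to the list. Otherwise, for $s=L,L-1,\dots,1$: reveal $A_s(v,r)$, and call $\Play(va,s)$ for every $a\in A_s(v,r)$ in lexicographic order.
\end{quote}
Each pair $(v,r)$ is called at most once, because the last symbol of a non-empty $v$ determines the group it was taken from. An entry consists of a string $x$ and a \emph{label} $(s_0,\dots,s_\ell)$ such that $x_j\in A_{s_j}(x_{<j},s_{j-1})$ for all $j$. The sizes of the sets are not random, so neither is the label of the $t$-th entry.

\emph{Weights.} Fix all chains and a machine $i$, and consider the following experiment. Draw $s_0,\dots,s_\ell$ independently, with $s_j$ distributed as $p^j$. Then for $j=1,\dots,\ell$ use the chain of $(x_{<j},s_{j-1})$ to draw $x_j$ uniformly from
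\[
 A_{s_j}\setminus A_{s_j-1}\quad\text{if turn $j$ belongs to }i,\qquad\quad A_1\quad\text{otherwise}.
\]
In both cases $x_j\in A_{s_j}$, so the result is an entry of the list. Let $\mu_i(t)$ be the probability that it is the $t$-th entry.

\emph{Fairness.} Condition on everything that has been revealed when the $t$-th entry is appended. In the $j$-th chain used by this entry, $A_{s_j}$ has been revealed and the smaller sets have not. So $x_j$ lies in $A_{s_j}\setminus A_{s_j-1}$ with probability $|A_{s_j}\setminus A_{s_j-1}|/|A_{s_j}|$, and in $A_1$ with probability $|A_1|/|A_{s_j}|$. The unrevealed parts of different chains are independent. Thus turn $j$ contributes the expected factor $1/|A_{s_j}|$ to $\mu_i(t)$, whether or not it belongs to $i$. The conditional expectation of $\mu_i(t)$ is therefore
\[
 \pi(t)=p^0(s_0)\prod_{j=1}^\ell\frac{p^j(s_j)}{q\,p^{j-1}(s_{j-1})\,\rho_{s_j}}
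 =p^\ell(s_\ell)\prod_{j=1}^\ell\frac1{q\rho_{s_j}} ,
\]
for every $i$. So the list is fair. It stays fair if we keep only the entries whose indices lie in a fixed set. Note that $\pi$ is a probability distribution on indices, under which the coordinates $s_j$ of the label are independent with distributions $p^j$.

\emph{Bounds.} Consider the experiment for machine $i$ and a turn $j$ that belongs to $i$. Since $k\ge2$, turn $j-1$ does not belong to $i$. So $x_{<j}$ was drawn without using $s_{j-1}$ or $s_j$. Given $x_{<j}$, the symbol $x_j$ determines $s_{j-1}$ by its group and $s_j$ by its place in the chain. Hence
\[
 \Pr[x_j\mid x_{<j}]=\frac{p^{j-1}(s_{j-1})\,p^j(s_j)}{q\,p^{j-1}(s_{j-1})\,\sigma(s_j)}=\frac{p_i(s_j)}{q\,\sigma(s_j)} .
\]
Let $\theta_i(t)$ be the product of these numbers over the turns of $i$ in the $t$-th entry. For an $i$-semimeasure $Q$, divide $Q(x_1\dots x_j)$ by the product of the conditional probabilities of the turns of $i$ up to $j$. The expectation of this ratio in the experiment does not increase with $j$. Therefore
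\begin{equation}\label{eq:bounds}
 \sum_t\mu_i(t)\,Q(x^t)/\theta_i(t)\le Q(\Lambda).
\end{equation}

\emph{Pruning.} Choose rationals $h_i$ slightly below $(b-K_i)/k$ and $c$ slightly above $b-\sum_iD_i/k$. If all $p_i=\sigma$, take $h_i=b/k$ instead; in this case $\theta_i(t)=2^{-h_i\ell}$ for every $t$. Let $\ell$ run over the multiples of $k$ for which $c\ell$ and all $h_i\ell$ are integers. Keep the entries with
\[
 \pi(t)\ge2^{-c\ell}\qquad\text{and}\qquad\theta_i(t)\le2^{-h_i\ell}\quad\text{for all }i .
\]
These conditions depend only on the label, so the pruned list is fair. Its size is at most $2^{c\ell}$, and by~\eqref{eq:bounds} it has bounds $2^{-h_i\ell}$.

Under $\pi$, the numbers $-\log\theta_i(t)$ and $-\log\pi(t)$ are sums of at most $\ell$ independent bounded terms. Their means are $\ell(b-K_i)/k$ and $\ell(b-\sum_iD_i/k)+O(1)$. By Chebyshev's inequality the remaining mass is $1-O(1/\ell)$. Lemma~\ref{lem:fair} now gives a sequence with $d_i\le(b-kh_i)m+o(m)$ and $d\ge k(b-c)m-o(m)$, which is online random if all $p_i=\sigma$.
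\end{proof}

\appendix

\section{Proof of the upper bound: Proposition~\ref{prop:upper}}\label{sec:upper}

The usual conditional probability divides by the final mass of a node, and this destroys lower semicomputability. We instead rescale each increment of mass once, at the moment it arrives, and pass it down the tree.

\begin{proof}
Let $0=P_0\le P_1\le\cdots$ be a computable sequence of semimeasures with limit $P$. For each string $v$ we define a non-decreasing sequence of semimeasures $P^v_t$ with $P^v_0=0$, computable uniformly in $v$ and $t$. Let $P^\Lambda_t=P_t$. Suppose that the sequence is defined for $v$. For $a\in\Sigma$ write $w=w_{|v|+1}$ and $u_r=P^v_r(a)$, and put
\[
 P^{va}_t(y)=\sum_{r=1}^tw(u_r)\,\big(P^v_r(ay)-P^v_{r-1}(ay)\big).
\]
This is non-decreasing in $t$. Summation by parts gives
\[
 P^{va}_t(y)=w(u_t)\,P^v_t(ay)+\sum_{r=1}^{t-1}\big(w(u_r)-w(u_{r+1})\big)P^v_r(ay).
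\]
All coefficients are non-negative, so $P^{va}_t$ satisfies the inequalities of a semimeasure. Since $w$ is non-increasing, its value at the root is
\[
 \sum_{r=1}^tw(u_r)(u_r-u_{r-1})\le\int_0^1w\le1 .
\]
So the definition can be iterated.

Let $P^v=\lim_tP^v_t$ and $S(a|v)=P^v(a)$. Then $S$ is a lower semicomputable predictor. Since $u_r\le S(a|v)$ for all $r$, the definition gives
\[
 P^{va}(y)\ge w\big(S(a|v)\big)\,P^v(ay).
\]
Applying this along $x$, we obtain $1\ge P^x(\Lambda)\ge P(x)\prod_jw_j\big(S(x_j|x_{<j})\big)$.
\end{proof}

\section{Turns of one bit: proof of Theorem~\ref{th:bits}}\label{sec:bits}

In this appendix $b=1$ and $k=2$.

\subsection{A sequence of small dimension}

There is no room for a large tournament, so we use a different fair list. It is modelled on the randomized evaluation of an AND--OR tree on its hardest inputs~\cite{SW}. Let $\ell$ be even and $i\in\{1,2\}$. The procedure $\Run(v,i)$ appends $v$ to the list if $|v|=\ell$. Otherwise let $o$ be the owner of turn $|v|+1$.
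\begin{itemize}
\item If $i=o$, call $\Run(v0,i)$ and then $\Run(v1,i)$.
\item If $i\ne o$, toss a fair coin. On heads, call $\Run(v0,i)$. On tails, call $\Run(v0,o)$ as a \emph{decoy}, and then call $\Run(v1,i)$.
\end{itemize}
An entry is \emph{genuine} if it is not produced inside a decoy. The call $\Run(\Lambda,i)$ has $2^{\ell/2}$ genuine entries, and the sum of any $i$-semimeasure $Q$ over them is at most $Q(\Lambda)$.

Choose a genuine entry $x$ uniformly. Then $x$ is uniformly distributed in $\{0,1\}^\ell$. Given $x$, the earlier entries are the outputs of independent calls $\Run(x_{<j}0,o_j)$, one for each $j$ with $x_j=1$, where $o_j$ owns turn $j$. This description does not involve $i$.

To estimate the number of entries, give an entry the score $z^{e}$, where $z=2/3$ and $e$ is the number of zeros it has after $v$. Consider the expected total score of $\Run(v,i)$ when $r=\ell-|v|$. Call it $y_r$ if $i$ owns the next turn, and $y'_r$ otherwise. Then
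\[
 y_r=(1+z)\,y'_{r-1},\qquad y'_r=\tfrac{1+z}2\,y_{r-1}+\tfrac z2\,y'_{r-1}.
\]
So both are $O(\beta^r)$, where $\beta=(1+\sqrt{51})/6$ is the larger root of $\beta^2-\beta/3-25/18$. We have $\log\beta+\frac12\log\frac32=0.7328\ldots$, so we can fix rationals $\eps>0$ and $c$ with
\[
 \log\beta+\big(\tfrac12+\eps\big)\log\tfrac32<c<0.733 .
\]

Our list consists of $\ell^3$ independent calls $\Run(\Lambda,i)$, each with a uniformly random $i$. We stop early after a call that brings the number of uses of one value of $i$ to $J=(\ell^3+\ell^2)/2$. A genuine entry of a call with value $i$ gets the weight $\mu_i=2^{-\ell/2}/J$, and all other weights are zero. This list has bounds $2^{-\ell/2}$, and the total weight for each machine is always at most $1$. It is fair: whatever happened before a call, that call contributes equally to $\Pi_1$ and $\Pi_2$, by the description above. By Chebyshev's inequality we stop early with probability at most $1/\ell$, so the mass is $1-O(1/\ell)$.

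Delete all entries with more than $(\frac12+\eps)\ell$ zeros. This costs mass $O(1/\ell)$, since a genuine entry is uniformly distributed. The expected number of remaining entries is $O\big(\ell^3\beta^\ell z^{-(1/2+\eps)\ell}\big)$. Cut the list after $\lfloor2^{c\ell}\rfloor$ entries. By Markov's inequality this costs exponentially little mass. Both operations preserve fairness, because the fate of an entry depends only on its history. Lemma~\ref{lem:fair} gives an online random sequence of packing dimension at most $c$.

\subsection{No sequence has much smaller dimension}

We first show that fair lists cannot be too short. By duality, this yields a strategy for Bob.

Fix a rational $c$ with $0<c<(1+\log e)/4$. Let $n$ be even and $N=\lfloor2^{cn+1}\rfloor$. We consider lists of exactly $N$ strings of length $n$ in which $\mu_1$ and $\mu_2$ are probability distributions in every outcome. Weights and probabilities may be real. For a fixed outcome, let $X$ be an entry drawn according to $\mu_i$. Let $H_i$ be the sum of the Shannon entropies $H(X_j|X_{<j})$ over the turns $j$ of machine $i$.

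\begin{lemma}\label{lem:entropy}
There is a rational $\eps>0$ such that for all large even $n$, every fair random list of this kind satisfies $\E[H_1+H_2]<(1-\eps)n$.
\end{lemma}

\begin{proof}
Suppose that $\E[H_1+H_2]\ge(1-\eps)n$. Write $\mu_i(v)$ for the total weight of the entries that extend $v$. For a turn $j$ of machine $i$ let
\[
 \eta_j=\E\sum_{|v|=j-1}|\mu_i(v0)-\mu_i(v1)|\ \le1 .
\]
By the inequalities of Pinsker and Jensen, turn $j$ contributes at most $1-\eta_j^2/2$ to $\E H_i$. Hence $\sum_j\eta_j^2\le2\eps n$, and so $\sum_j\sqrt{\eta_j}\le(2\eps)^{1/4}n$.

Let $\E_t$ denote expectation conditional on $x^1,\dots,x^t$. By fairness, $\pi_t=\E_t\,\mu_i(t)$ does not depend on $i$. Define
\[
 A_t(v)=\E_t\,\mu_1(v),\qquad B_t(v)=\E_t\,\mu_2(v),\qquad
 F_t(v)=\E_t\sum_{r\ge t:\ x^r\text{ extends }v}\pi_r .
\]
Then $F_t(v)\le A_t(v)$ and $F_t(v)\le B_t(v)$.

Let $\Pi$ be the probability distribution that gives a pair (outcome, $t$) the probability of the outcome multiplied by $\pi_t$. For such a pair put $R_j=1-B_t(x^t_1\dots x^t_j)/B_t(x^t_{<j})$. We have $B_t(\Lambda)=1$ and $B_t(x^t)\ge\pi_t$. So by Jensen's inequality
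\begin{equation}\label{eq:tele}
 \ln N\ge\E_\Pi\ln\frac1{\pi_t}\ge\sum_{j=1}^n\E_\Pi\ln\frac1{1-R_j}
 \ge\sum_{j=1}^n\int_0^{1/2}\frac{\Pi[R_j>u]}{1-u}\,du .
\end{equation}

Fix $j$ and $u<1/2$. For each $v$ of length $j-1$, let $\tau=\tau_v$ be the first $t$ such that $\pi_t>0$, $x^t$ extends $v$, and $R_j\le u$. This is a stopping time, and
\[
 \Pi[R_j\le u]\le\sum_v\E\big[F_{\tau}(v)\cdot\mathbf 1\{\tau\text{ exists}\}\big].
\]
If $x^\tau$ extends $va$, and $\bar a$ is the other bit, then $B_\tau(v\bar a)\le uB_\tau(v)$.

If $j$ is even, we use
\[
 F_\tau(v)\le B_\tau(v)\le\frac{B_\tau(va)-B_\tau(v\bar a)}{1-2u}\le\frac{\E_\tau|\mu_2(v0)-\mu_2(v1)|}{1-2u}.
\]
Summing over $v$ gives $\Pi[R_j\le u]\le\min\{1,\eta_j/(1-2u)\}\le\sqrt{\eta_j/(1-2u)}$. So the $j$-th integral in~\eqref{eq:tele} is at least $\ln2-2\sqrt{\eta_j}$.

If $j$ is odd, we use both machines:
\[
 F_\tau(v)=F_\tau(va)+F_\tau(v\bar a)\le A_\tau(va)+uB_\tau(v)
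 \le\E_\tau\big[\max\{\mu_1(v0),\mu_1(v1)\}+u\,\mu_2(v)\big].
\]
Summing over $v$ gives $\Pi[R_j\le u]\le(1+\eta_j)/2+u$. So the $j$-th integral is at least $(1-\ln2)/2-\eta_j$.

Altogether $\ln N\ge n(1+\ln2)/4-2(2\eps)^{1/4}n$. For small $\eps$ and large $n$ this contradicts the choice of $c$.
\end{proof}

Each deterministic list with distributions $\mu_1,\mu_2$ defines a point $(H_1+H_2,\ \Pi_1-\Pi_2)$. Its second component is a vector indexed by the histories of at most $N$ strings. These points form a compact set in a finite-dimensional space, and its convex hull consists of the corresponding averages over random lists. By Lemma~\ref{lem:entropy}, the hull misses the closed ray $\{(y,0):y\ge(1-\eps)n\}$.

Separate the two strictly by a linear functional that is larger on the ray. Its first coefficient is non-negative because the ray is unbounded. It is not zero, because lists with $\mu_1=\mu_2$ have second component $0$. We normalize it to $1$ and obtain a real function $\varphi$ on histories such that, for all lists and all $\mu_1,\mu_2$,
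\begin{equation}\label{eq:dual}
 H_1+H_2+\sum_t\big(\mu_1(t)-\mu_2(t)\big)\,\varphi(x^1,\dots,x^t)<(1-\eps)n .
\end{equation}

The function $\varphi$ is Bob's strategy. For a list, write $\varphi_t=\varphi(x^1,\dots,x^t)$. For $x$ of length $n$, let $Q_1(x)$ and $Q_2(x)$ be the maxima of $2^{\varphi_t}$ and of $2^{-\varphi_t}$ over all $t$ with $x^t=x$; they are zero if there is no such $t$. Extend $Q_i$ to shorter strings by taking the sum of the two children at the turns of $i$, and their maximum at the other turns.

Now walk down from the root. At the turns of $i$ choose a child with probability proportional to $Q_i$, and at the other turns choose a child with maximal $Q_i$. At the leaf choose an index $t$ that attains the maximum. For the resulting distributions $\mu_1$ and $\mu_2$, induction on the depth gives
\[
 \log Q_1(\Lambda)=H_1+\sum_t\mu_1(t)\varphi_t,\qquad \log Q_2(\Lambda)=H_2-\sum_t\mu_2(t)\varphi_t .
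\]
So~\eqref{eq:dual} implies $Q_1(\Lambda)Q_2(\Lambda)<2^{(1-\eps)n}$ for every list of $N$ strings, and hence also for shorter lists. These are finitely many strict inequalities between continuous functions of $\varphi$. Given $n$, we can therefore find a rational $\varphi$ that satisfies them by exhaustive search.

Apply this $\varphi$ to an enumeration of the $n$-bit strings $x$ with $C(x)\le cn$. There are at most $N$ of them. The functions $Q_i$ increase during the enumeration, and $Q_1(x)Q_2(x)\ge1$ for each enumerated $x$. Let $a_i=\lceil\log Q_i(\Lambda)\rceil$ for the final values. Then $a_1\ge\varphi_1$, $a_2\ge-\varphi_1$ and $a_1+a_2\le(1-\eps)n+2$. So $a_1$ and $a_2$ can be described with $O(\log n)$ bits.

Put $Q_i=0$ on strings longer than $n$. The function $2^{-a_i}Q_i$ becomes an $i$-semimeasure if we raise its value at each string to its value at the longest prefix that is empty or ends with a turn of $i$. This semimeasure is lower semicomputable given $O(\log n)$ bits. By maximality of $M_i$ and~\eqref{eq:coding}, for all large even $n$ and all $n$-bit $x$,
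\[
 C(x)\le cn\quad\Longrightarrow\quad C_1(x)+C_2(x)\le(1-\eps)n+O(\log n).
\]
The prefixes of an online random sequence satisfy $C_1+C_2\ge n-O(\log n)$. Hence their complexity exceeds $cn$ for all large even $n$. Since $c<(1+\log e)/4$ was arbitrary, Theorem~\ref{th:bits} follows. \qed

\end{document}
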